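\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\NP}{\textsf{\textup{NP}}}

\title{The Limits of Linear Layouts:\\ Stacks, Queues, and Treewidth Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimum-page stack and queue layouts can be computed by fixed-parameter algorithms w.r.t.\ vertex integrity and, by a recent result, w.r.t.\ treedepth. We determine how far this tractability extends.
\begin{enumerate}
\item For every $\ell\geq 3$, deciding the existence of an $\ell$-page stack layout is \NP-complete on graphs of treewidth at most $\ell$. In particular, computing the stack number (book thickness) is \NP-hard on graphs of treewidth three. This settles a long-standing question, and both the range of $\ell$ and the treewidth bound are optimal.
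\item For $\ell\geq 3$ stacks, and for $\ell\geq 2$ queues, the problem is \NP-complete on graphs that become a disjoint union of paths after deleting a constant number of vertices. Hence treedepth is the exact limit of tractability among all subgraph-monotone parameters that grow by at most one when a vertex is added.
\item The tower in the running time of the known algorithm for vertex integrity can be replaced by an elementary function, and $\ell$-page layouts of $n$-vertex graphs can be computed in time $2^{\bigoh(\ell n)}$.
\end{enumerate}
\end{abstract}

\section{Introduction}
An $\ell$-page \emph{linear layout} $\langle\prec,\sigma\rangle$ of a graph $G$ consists of a total order $\prec$ of $V(G)$ and a map $\sigma$ that sends each edge to one of $\ell$ \emph{pages}. Given vertices $a\prec b\prec c\prec d$, the edges $ac$ and $bd$ \emph{cross}, whereas the edges $ad$ and $bc$ \emph{nest}. The layout is a \emph{stack layout} if no page contains two crossing edges, and a \emph{queue layout} if no page contains two nesting edges. The minimum numbers of pages are the \emph{stack number} and the \emph{queue number} of $G$.

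Recognition is \NP-complete already for two stacks~\cite{CLR87} and for one queue~\cite{HR92}, and so much effort has gone into algorithms for structurally restricted inputs. Bhore, Ganian, Montecchiani and N\"ollenburg~\cite{BGMN20,BGMN22} proved that both numbers are fixed-parameter tractable w.r.t.\ the vertex cover number. The main theorem of Depian, Fink, Ganian and Surianarayanan~\cite{DFGS25} extends this to vertex integrity, and their article closes by asking about treedepth and treewidth. Two parts of that question have since been answered. Depian, Ganian, Greilhuber, Gr\"undel and Wietheger~\cite{DGGGW26} showed that both numbers are fixed-parameter tractable w.r.t.\ treedepth, and Bekos et al.~\cite{Bekos26} showed that recognizing queue number one is \NP-hard on outerplanar graphs of pathwidth at most five.

The remaining part concerns the stack number of graphs of bounded treewidth. It goes back at least to Dujmovi\'c and Wood~\cite{DW11} and has been restated several times~\cite{BGMN20,GMOPR24,DFGS25}. Up to two pages, the problem is fixed-parameter tractable w.r.t.\ treewidth~\cite{BE18,GMOPR24}. For three or more pages, to our knowledge neither a polynomial-time algorithm nor \NP-hardness was known on graphs of bounded treewidth.

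\paragraph{Contributions.}
Our \textbf{first contribution} is the main result of this article and resolves the problem for every number of pages.

\begin{theorem}\label{thm:tw}
For every fixed $\ell\geq 3$, it is \NP-complete to decide whether a graph of treewidth at most $\ell$ has an $\ell$-page stack layout.
\end{theorem}

The treewidth bound cannot be lowered, since every graph of treewidth at most $\ell-1$ has an $\ell$-page stack layout~\cite{GH01}. Moreover, graphs of treewidth at most two have stack number at most two~\cite{RM95}, so their stack number is found by an outerplanarity test. Computing the stack number thus becomes \NP-hard exactly at treewidth three.

We prove Theorem~\ref{thm:tw} by a reduction from bin packing. The bins are segments of a long path, the \emph{ruler}, and an item of size $d$ is a spider with $d$ legs. A parity argument shows that all legs of a spider must pass over distinct vertices of one segment. The main obstacle is to keep the spiders from slipping around the ends of the ruler, because fastening both ends in the obvious way creates a $K_5$-minor. We instead fasten one end by a gadget of treewidth three that forces an edge onto an unusual page.

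Theorem~\ref{thm:tw} leaves room for algorithms under other parameters, such as the feedback vertex number. Our \textbf{second contribution} excludes these for both types of layout. A \emph{linear forest} is a disjoint union of paths.

\begin{theorem}\label{thm:lf}
For every $\ell$ there is a constant $c_\ell$ such that the following problems are \NP-complete on graphs that become a linear forest after deleting at most $c_\ell$ vertices:
\begin{enumerate}
\item[(a)] for $\ell\geq3$, deciding the existence of an $\ell$-page stack layout, even if in addition the pathwidth is at most $\ell+2$;
\item[(b)] for $\ell\geq2$, deciding the existence of an $\ell$-page queue layout, even if in addition the pathwidth is at most $2\ell+4$.
\end{enumerate}
\end{theorem}

Call a computable graph parameter $\kappa$ with values in $\mathbb N$ \emph{regular} if it does not increase when passing to a subgraph and satisfies $\kappa(G)\leq\kappa(G-v)+1$ for every vertex $v$. The vertex cover number, vertex integrity, treedepth, feedback vertex number, pathwidth and treewidth are all regular. Theorem~\ref{thm:lf} and the algorithm of~\cite{DGGGW26} together classify every such parameter.

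\begin{corollary}\label{cor:dichotomy}
Let $\kappa$ be a regular parameter. If treedepth is bounded by a function of $\kappa$, then computing the stack number and the queue number is fixed-parameter tractable w.r.t.\ $\kappa$. Otherwise, both problems are \NP-hard on graphs where $\kappa$ is bounded by a constant.
\end{corollary}

Our \textbf{third contribution} concerns running times. The kernel of~\cite{DFGS25} for vertex integrity $p$ is bounded by a tower whose height is exponential in $p^2$, and the algorithm of~\cite{DGGGW26} comes with no closed-form bound. Depian et al.~\cite{DFGS25} also compute $1$-page queue layouts in time $2^{\bigoh(n)}$ and ask for single-exponential algorithms in general. Two short arguments give an elementary bound for vertex integrity and answer that question for every fixed number of pages.

\begin{theorem}\label{thm:alg}
Let $G$ have $n$ vertices and vertex integrity $p$. An $\ell$-page stack or queue layout of $G$ can be computed, or shown not to exist,
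\begin{enumerate}
\item[(a)] in time $2^{\bigoh(\ell n)}$, and
\item[(b)] in time $2^{g(p)}\cdot n^{\bigoh(1)}$ via a kernel with at most $g(p)$ vertices, where $g(p)=2^{2^{2^{\bigoh(p^2)}}}$.
\end{enumerate}
\end{theorem}

\paragraph{Related Work.}
Dujmovi\'c and Wood~\cite{DW07} constructed $k$-trees of stack number $k+1$ for all $k\geq3$. We follow them in attaching many vertices to the same few neighbors and applying the pigeonhole principle to the pages of their edges. Packing problems are a common source of hardness in graph drawing on graphs of small pathwidth. The closest example is the reduction of Bekos et al.~\cite{Bekos26}, which works with the planar description of $1$-page queue layouts; another is due to Firbas~\cite{Firbas26} for geometric $1$-planarity. Sunflower simultaneous planarity of three graphs is \NP-hard when their union has pathwidth five~\cite{DFFGPR26}, but there the partition of the edges is part of the input. Layouts with capacities and colored edges are studied in~\cite{DLMN26}. Finally, Theorem~\ref{thm:alg}(b) refines the \emph{Ramsey pruning} technique of~\cite{DFGS25}.

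\section{Preliminaries}\label{sec:prelim}
We write $[k]$ for $\{1,\dots,k\}$ and use standard notions from graph theory and parameterized complexity. A \emph{$3$-tree} is built from a triangle by repeatedly attaching a new vertex to a triangle, and every subgraph of a $3$-tree has treewidth at most three. The \emph{vertex integrity} of $G$ is the least $p$ for which some $S\subseteq V(G)$ satisfies $|S|+|V(C)|\leq p$ for all components $C$ of $G-S$. All layout problems considered here clearly belong to \NP.

\paragraph{Linear Layouts.}
An edge $uv$ \emph{covers} a vertex $x$ if $x$ lies strictly between $u$ and $v$. Two edges without a common endpoint cross if and only if the first covers exactly one endpoint of the second. Reversing or cyclically rotating the order preserves crossings.

\begin{observation}\label{obs:basic}
The following hold in every stack layout.
\begin{enumerate}
\item[(a)] If $e$ and $uv$ are on the same page and have no common endpoint, then $e$ covers $u$ if and only if it covers $v$.
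\item[(b)] Let $as$, $bs$ and $cd$ be on the same page, where $c\neq s$ lies strictly between $a$ and $b$. Then $d\in\{a,b,s\}$ or $d$ lies between $a$ and $b$.
\item[(c)] If $a,b,s,s'$ are distinct and neither $s$ nor $s'$ lies between $a$ and $b$, then no page contains all of $as$, $as'$, $bs$, $bs'$.
\item[(d)] A vertex outside a path $P$ is covered by an odd number of edges of $P$ if and only if it lies between the ends of $P$.
\end{enumerate}
\end{observation}
\begin{proof}
Items (a) and (d) are immediate. If (b) failed, then $cd$ would cover exactly one of $a$ and $b$, whereas by (a) it covers all or none of $a,s,b$. For (c), rotate and rename so that $a\prec b\prec s\prec s'$. Then $as$ crosses $bs'$.
\end{proof}

\paragraph{Bin Packing.}
An instance of \textsc{Unary Bin Packing} consists of $q\geq 1$ items with positive integer sizes $d_1,\dots,d_q$, a number $m\geq 1$ of bins, and a capacity $D$, all in unary. It is \NP-complete to decide whether the items can be assigned to the bins so that each bin receives a total size, or \emph{load}, of at most $D$~\cite{GJ79}. By scaling, we assume throughout that $D$ and all $d_i$ are multiples of $4q+4$. Thus every $d_i$ is even and at least $8$, and
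\begin{equation}\label{eq:slack}
\text{every assignment whose loads are at most } D+4q+3 \text{ is a solution.}
\end{equation}

\section{\NP-Hardness of Stack Layouts at the Optimal Treewidth}\label{sec:tw}
This section proves Theorem~\ref{thm:tw}. We first show that one can forbid chosen pages from passing over chosen vertices.

\begin{definition}
A \emph{pinned graph} is a graph $H$ in which every vertex $v$ carries a set $\pi(v)\subseteq[3]$ of \emph{pins}. We call $v$ \emph{$i$-pinned} if $i\in\pi(v)$, and \emph{full} if $\pi(v)=[3]$. A \emph{pinned layout} is a $3$-page stack layout of $H$ in which, for each $i\in[3]$, no edge on page $i$ covers an $i$-pinned vertex.
\end{definition}

For $\ell\geq3$, the graph $G_\ell(H)$ consists of $M_\ell:=2(\ell+1)\ell^\ell+1$ disjoint copies of $H$ and $\ell$ further vertices $s_1,\dots,s_\ell$, called \emph{hubs}. Each copy of a vertex $v$ is adjacent to $s_i$ for all $i\in\pi(v)$ and for all $i\geq4$.

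\begin{lemma}\label{lem:pins}
Let $H$ be a connected pinned graph with a full vertex. Then $G_\ell(H)$ has an $\ell$-page stack layout if and only if $H$ has a pinned layout.
\end{lemma}
\begin{proof}
Given a pinned layout, place the copies of $H$ side by side, followed by the hubs, and put all edges at $s_i$ on page $i$. An edge of a copy crosses $vs_i$ only if it covers $v$, in which case it is not on page $i$.

Conversely, consider an $\ell$-page stack layout of $G_\ell(H)$ and a full vertex $z$ of $H$. By the choice of $M_\ell$, there are copies $z_1\prec z_2\prec z_3$ of $z$ with no hub between them such that $\sigma(z_js_i)$ depends only on $i$. By Observation~\ref{obs:basic}(c), different hubs use different pages, so we may assume $\sigma(z_js_i)=i$. Let $I$ be the set of vertices strictly between $z_1$ and $z_3$. By Observation~\ref{obs:basic}(b), an edge on page $i$ that leaves $I$ ends in $z_1$, $z_3$ or $s_i$. The copy $H'$ containing $z_2$ is connected, so it lies in $I$, and all edges from $H'$ to $s_i$ are on page $i$.

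No edge of $H'$ covers a hub. Hence, by Observation~\ref{obs:basic}(a), no edge of $H'$ on page $i$ covers a neighbor of $s_i$ in $H'$. Now restrict the layout to $H'$. The edges on pages $i\geq4$ cover no vertex at all, and moving them to page $1$ yields a pinned layout.
\end{proof}

\subsection{The Construction}
Given an instance of \textsc{Unary Bin Packing}, we build a pinned graph $H$ from the following parts.
\begin{description}
\item[Root and guards.] The \emph{root} $z$ is full. It is adjacent to three \emph{guards} with pins $\{2,3\}$.
\item[Hook.] There are four vertices $c_0,\dots,c_3$, and each $c_i$ has its own set $C_i$ of three neighbors. These sixteen vertices are called \emph{solid}. They have pins $\{1\}$ and are adjacent to $z$. For each $i\in[3]$ there are two further sets $A_i$ and $B_i$, each consisting of $29$ common neighbors of $c_0$ and $c_i$. The vertices of $A_i$ have pins $\{1\}$. The vertices of $B_i$ have no pins and are adjacent to $z$.
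\item[Ruler.] The \emph{walls} are $w_0:=c_0$ and new vertices $w_1,\dots,w_m$. For $j\in[m]$, we join $w_{j-1}$ to $w_j$ by a path $P_j$ with $D+2q+1$ inner vertices, which have no pins. The wall $w_m$ has pins $\{1,2\}$ and is adjacent to $z$. All other walls have pins $\{1\}$.
\item[Spiders.] For each item, say of size $d$, there is a \emph{center} $x$ with pins $\{1,3\}$. It is the start of $d$ paths $xy_kf_k$, $k\in[d]$, called \emph{legs}. The \emph{knees} $y_k$ and the \emph{feet} $f_k$ have pins $\{3\}$, and the feet are adjacent to $z$. There is one further path $xuu'$, where $u$ and $u'$ have pins $\{1\}$ and are adjacent to $z$.
\end{description}
The graph $H$ is connected and has polynomial size.

\begin{lemma}\label{lem:width}
The treewidth of $G_\ell(H)$ is at most $\ell$.
\end{lemma}
\begin{proof}
It suffices to find a $3$-tree containing $G_\ell(H)-\{s_4,\dots,s_\ell\}$. Start with the triangle $s_1s_2s_3$. For each copy of $H$, attach its vertices as in the following table, reading the left half first. The ruler is processed from $w_m$ back to $w_0$, and $r^+$ denotes the ruler vertex processed just before $r$.
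\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
\toprule
vertex & triangle & vertex & triangle\\
\midrule
$z$ & $s_1,s_2,s_3$ & vertex of $A_i$ & $s_1,c_0,c_i$\\
guard & $z,s_2,s_3$ & center $x$ & $z,s_1,s_3$\\
$w_m$ & $z,s_1,s_2$ & $u$ & $z,s_1,x$\\
ruler vertex $r\neq w_m$ & $z,s_1,r^+$ & $u'$ & $z,s_1,u$\\
$c_i$, $i\in[3]$ & $z,s_1,c_0$ & knee $y_k$ & $z,s_3,x$\\
vertex of $C_i$ & $z,s_1,c_i$ & foot $f_k$ & $z,s_3,y_k$\\
vertex of $B_i$ & $z,c_0,c_i$ & &\\
\bottomrule
\end{tabular}
\end{center}
Each listed triple is a triangle of the current $3$-tree and contains all earlier neighbors of the new vertex.
\end{proof}

\begin{lemma}\label{lem:complete}
If the bin packing instance has a solution, then $H$ has a pinned layout.
\end{lemma}
\begin{proof}
The order starts with the guards, whose edges go on page $1$, and continues with
\[
z,\ C_3,\ A_3,\ c_3,\ B_3,\ B_2,\ c_2,\ C_2,\ A_2,\ c_0,\ A_1,\ C_1,\ c_1,\ B_1,\ C_0 .
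\]
The edges of the hook and the remaining edges at $z$ are distributed as follows.
\begin{itemize}
\item Page $1$ receives the edges from $c_i$ to $B_i$ for $i\in[3]$. These stars occupy disjoint intervals and cover no pinned vertex.
\item Page $2$ receives the edges from $c_0$ to $A_1\cup A_2$, those from $c_3$ to $A_3\cup C_3$, and all edges of $H$ at $z$ except those to the guards and to $C_3$. The first two stars occupy disjoint intervals and cover no vertex of the third.
\item Page $3$ receives the edges from $z$ to $C_3$, from $c_1$ to $A_1\cup C_1$, and from $c_2$ to $A_2\cup C_2$. It also receives all remaining edges at $c_0$, including the first edge of the ruler. The first three stars occupy disjoint intervals that contain no vertex of the fourth.
\end{itemize}
The other ruler vertices follow in their order along the ruler. For each bin $j$, we insert the spiders of its items one after another behind the first inner vertex of $P_j$. A spider with $d$ legs forms the block
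\[
u'\ u\ \bullet\ x\ y_1\ \bullet\ f_1\ f_2\ \bullet\ y_2\ y_3\ \bullet\ f_3\ f_4\ \bullet\ \cdots\ \bullet\ f_{d-1}\ f_d\ \bullet\ y_d\ \bullet ,
\]
where the bullets stand for the next $d+2$ inner vertices of $P_j$. The blocks of one bin need at most $D+2q$ bullets, so $P_j$ is long enough.

The edge $uu'$ and the edges at $x$ go on page $1$, and the edges $y_kf_k$ go on page $3$. A ruler edge goes on page $1$ if it covers feet, on page $2$ if it covers knees, and on page $3$ if it covers $u$ and $u'$. The remaining ruler edges cover nothing and go on any page. All pins are respected. No ruler edge that covers spider vertices, and no edge $y_kf_k$, covers an endpoint of an edge on its own page. Hence these edges are not crossed on their pages. The stars at the centers occupy disjoint intervals, so we have a pinned layout.
\end{proof}

The converse is the heart of the reduction and is proved in the next subsection.

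\begin{lemma}\label{lem:sound}
If $H$ has a pinned layout, then the bin packing instance has a solution.
\end{lemma}

Theorem~\ref{thm:tw} follows by combining Lemmas~\ref{lem:pins}--\ref{lem:sound}.

\subsection{Proof of Lemma~\ref{lem:sound}}
Fix a pinned layout of $H$. Both endpoints of a leg edge are $3$-pinned. If the edge is on page $3$, they are therefore consecutive among the $3$-pinned vertices. Consequently,
\begin{equation}\label{eq:once}
\text{every vertex is covered by at most one leg edge on page } 3.
\end{equation}

\begin{lemma}\label{lem:position}
After possibly reversing the order and then deleting the guards, $z$ is the leftmost vertex and every center lies between $z$ and $w_m$.
\end{lemma}
\begin{proof}
No edge covers $z$, so each component of $H-z$ lies on one side of $z$. We may assume that two guards lie on the left. The edge from $z$ to its leftmost neighbor then covers a guard and must be on page $1$. Thus at most one $1$-pinned neighbor of $z$ lies on the left. Every component of $H-z$ other than a guard contains two such neighbors, and hence lies on the right.

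Delete the guards. The edge from $z$ to its rightmost neighbor covers a solid vertex and a foot, so it is on page $2$ and does not cover $w_m$. Hence all feet lie left of $w_m$. If a center lay right of $w_m$, then each of its legs would contain an edge covering $w_m$. These edges would be on page $3$, contradicting~\eqref{eq:once}.
\end{proof}

From now on we work with the layout given by Lemma~\ref{lem:position}. As no edge covers $z$, Observation~\ref{obs:basic}(a) shows that
\begin{equation}\label{eq:root}
\text{if $zv$ is on page $i$, then every edge on page $i$ that covers $v$ is incident to $z$.}
\end{equation}
The purpose of the hook is to push some edges at $z$ off page $2$.

\begin{lemma}\label{lem:hook}
Some solid vertex, or two vertices of the same set $B_i$, are joined to $z$ by edges that are not on page $2$.
\end{lemma}
\begin{proof}
Suppose not. Discard from each $B_i$ the at most one vertex whose edge to $z$ is not on page $2$, and consider only edges inside the hook. By~\eqref{eq:root} and the pins, such edges cover solid vertices only on page $3$. They cover no vertex of any $A_i$ on page $1$, and no vertex of any $B_i$ on page $2$.

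Let $i\in[3]$. Since $28>3\cdot3^2$, two vertices $a,a'\in A_i$ lie in the same one of the three intervals determined by $c_0$ and $c_i$, and satisfy $\sigma(ac)=\sigma(a'c)$ for both $c\in\{c_0,c_i\}$. The longer of $ac$ and $a'c$ covers $a$ or $a'$, so neither of the two pages used is page $1$. The two pages differ by Observation~\ref{obs:basic}(c). Hence some $a_i\in A_i$ has one edge on page $2$ and the other on page $3$. By the same argument, some $b_i\in B_i$ has one edge on page $1$ and the other on page $3$.

For each of these six vertices, call its edge outside page $3$ \emph{short}, and say that the vertex \emph{leans on} the other endpoint of that edge. Short edges cover no solid vertex. Moreover, the short edge of an $a_i$ covers no $b_j$, and that of a $b_i$ covers no $a_j$. In particular, if $a_i$ and $b_j$ lean on the same vertex, then they lie on opposite sides of it.

Suppose that $a_i$ and $b_i$ both lean on $c$, where $\{c,c'\}=\{c_0,c_i\}$. Then $c$ is the only solid vertex between $a_i$ and $b_i$, and the edges $a_ic'$ and $b_ic'$ are on page $3$. Two of the three solid neighbors of $c$ lie on the same side of $c$, so the edge from $c$ to the farther of the two is on page $3$ as well. This contradicts Observation~\ref{obs:basic}(b).

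Thus we can write $\{a_i,b_i\}=\{\alpha_i,\beta_i\}$, where $\alpha_i$ leans on $c_0$ and $\beta_i$ leans on $c_i$. The edges $\alpha_ic_i$ and $\beta_ic_0$ are on page $3$. By symmetry, $\alpha_1$ and $\alpha_2$ lie on the same side of $c_0$. They are then $a_1,a_2$ or $b_1,b_2$, and so their short edges cover none of $c_1,c_2,\beta_1,\beta_2$.

Read the order cyclically, starting at $c_0$ and moving towards $\alpha_1$ and $\alpha_2$. These two vertices come before $c_1,c_2,\beta_1,\beta_2$, and by symmetry $c_1$ comes before $c_2$. The short edge $\beta_1c_1$ covers neither $c_0$ nor $c_2$, so $\beta_1$ also comes before $c_2$. We obtain the cyclic order $c_0,\alpha_2,\beta_1,c_2$. Hence $\beta_1c_0$ crosses $\alpha_2c_2$ on page $3$, a contradiction.
\end{proof}

We use Lemma~\ref{lem:hook} to extend the ruler all the way to $z$.

\begin{lemma}\label{lem:feet}
There is a $z$--$w_0$ path $P_0$ on at most five vertices, all but $z$ in the hook, such that all feet $f$ with at most one exception have the following property. For each $j\in\{0,\dots,m\}$, an even number of edges of $P_j$ on page $2$ cover $f$.
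\end{lemma}
\begin{proof}
If Lemma~\ref{lem:hook} provides a solid vertex, call it $v$. Otherwise it provides two vertices $v'\prec v$ of some $B_i$. Let $P_0$ consist of the edge $zv$ and a shortest $v$--$c_0$ path in the hook, which has at most three edges. Note that $zv$ is not on page $2$, and that it is the only edge at $z$ in the path $P:=P_0\cup\dots\cup P_m$.

At most one foot $f$ has $\sigma(zf)=3$, because the longer of two such edges would cover a foot. This foot is the exception. If $\sigma(zf)=2$, then by~\eqref{eq:root} no edge of $P$ on page $2$ covers $f$.

It remains to consider $\sigma(zf)=1$. Then all solid vertices and all walls lie right of $f$. We claim that $v$ does too. Otherwise $v$ is not solid, and we have $v'\prec v\prec f$. The four edges between $\{v',v\}$ and $\{c_0,c_i\}$ all cover $f$. They avoid page $3$ as $f$ is $3$-pinned, and they avoid page $1$ by~\eqref{eq:root}. This contradicts Observation~\ref{obs:basic}(c).

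So $zv$ covers $f$ and is therefore on page $1$. By~\eqref{eq:root} and the pin of $f$, all other edges of $P$ that cover $f$ are on page $2$. Since $f$ lies between the ends of $P_0$, but not between the ends of any other $P_j$, the property follows from Observation~\ref{obs:basic}(d).
\end{proof}

We can now read off a packing. For a vertex $a$ on a leg and $j\in\{0,\dots,m\}$, let $\chi_j(a)$ be the number of edges of $P_j$ on page $2$ that cover $a$, taken modulo $2$. We claim that a leg edge $ab$ satisfies $\chi_j(a)=\chi_j(b)$ unless it is on page $3$ and covers a vertex of $P_j$.
\begin{itemize}
\item If $ab$ covers no vertex of $P_j$, then $a$ and $b$ are covered by the same edges of $P_j$.
\item If $ab$ is on page $2$, then the claim follows from Observation~\ref{obs:basic}(a).
\item If $ab$ is on page $1$, then it covers neither end of $P_j$, as both are $1$-pinned. By Observation~\ref{obs:basic}(d), the total numbers of edges of $P_j$ covering $a$ and $b$ have the same parity. Page $3$ contributes nothing to either number, and page $1$ contributes equally to both by Observation~\ref{obs:basic}(a). So the contributions of page $2$ have the same parity.
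\end{itemize}

Let $x$ be a center. By Lemma~\ref{lem:position}, it is covered by an odd number of edges of the $z$--$w_m$ path $P_0\cup\dots\cup P_m$. All of them are on page $2$ because $\pi(x)=\{1,3\}$. Hence $\chi_j(x)=1$ for some $j$, and we assign the item of $x$ to one such $j$.

By Lemma~\ref{lem:feet}, every non-exceptional foot $f$ has $\chi_j(f)=0$. So, with at most one exception, every leg of every item assigned to $j$ contains an edge on page $3$ that covers a vertex of $P_j$. By~\eqref{eq:once}, these items have total size at most $|V(P_j)|+1$. For $j=0$ this bound is at most $6$, so no item is assigned to $0$. For $j\in[m]$ it equals $D+2q+4\leq D+4q+3$. By~\eqref{eq:slack}, the assignment is a solution. \qed

\section{\NP-Hardness at Constant Distance from Linear Forests}\label{sec:lf}
To prove Theorem~\ref{thm:lf}, we represent the items by paths. The two types of layout need different constructions.

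\subsection{Stack Layouts}
We build a new pinned graph $H$. Its \emph{ruler} is a path $t,w_0,\dots,w_1,\dots,w_m,t'$ with $D+3q$ vertices between any two consecutive \emph{walls} $w_{j-1}$ and $w_j$. The ends $t$ and $t'$ are full, and all other ruler vertices have pins $\{1,2\}$. An item of size $d$ is a path on $d+3$ vertices whose pins are alternately $\{1\}$ and $\{2\}$. Finally, a vertex $z$ with pins $\{3\}$ is adjacent to all walls and all item vertices.

Since $H-z$ is a linear forest, $G_\ell(H)$ has pathwidth at most $\ell+2$ and becomes a linear forest after deleting $\ell+M_\ell$ vertices. Theorem~\ref{thm:lf}(a) thus follows from Lemma~\ref{lem:pins} and the next lemma.

\begin{lemma}
The graph $H$ has a pinned layout if and only if the bin packing instance has a solution.
\end{lemma}
\begin{proof}
Given a solution, lay out the ruler in its natural order and put $z$ between $t$ and $w_0$. Directly behind $w_{j-1}$, insert the paths of the items in bin $j$ one after another, with one ruler vertex after each item vertex. This uses at most $D+3q$ ruler vertices. Each ruler edge covers at most one vertex, and we put it on page $1$ or $2$ as that vertex permits. All other edges go on page $3$. They do not cross, because an item edge covers only a single ruler vertex, which is not a wall.

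Conversely, take a pinned layout. No edge covers $t$ or $t'$, and $H-\{t,t'\}$ is connected and adjacent to both. So we may assume that $t$ is the leftmost and $t'$ the rightmost vertex. An edge that covers a ruler vertex is on page $3$, and no edge on page $3$ covers $z$. Call a neighbor $v$ of $z$ \emph{far} if $zv$ covers a ruler vertex. By Observation~\ref{obs:basic}(a),
\begin{equation}\label{eq:far}
\text{no edge of $H-z$ on page $3$ covers a far vertex.}
\end{equation}

A ruler edge on page $3$ covers no neighbor of $z$ at all, since one of its endpoints would lie between $z$ and that neighbor. This has two consequences. First, no ruler edge covers a wall. The walls therefore appear in their natural order, and every other ruler vertex lies between the same walls as it does on the ruler. Second, every item edge covers a ruler vertex. Otherwise some ruler edge would cover both its endpoints, and would have to be on page $3$. So all item edges are on page $3$, and each item lies on one side of $z$.

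Every inner vertex $v$ of an item path is far. If it were not, then its two neighbors on the path would both lie beyond $v$ as seen from $z$, and both would be far. The edge from $v$ to the more distant one would violate~\eqref{eq:far}.

An item of size $d$ has $d$ edges that join two inner vertices. Any neighbor of $z$ covered by such an edge would be far, so by~\eqref{eq:far} these edges cover no wall and no item vertex. Over all items, they thus cover pairwise disjoint nonempty sets of ruler vertices, and for each item these sets lie between the same two consecutive walls. This gives an assignment with loads at most $D+3q$, which is a solution by~\eqref{eq:slack}.
\end{proof}

\subsection{Queue Layouts}
For queues, the following notion takes the place of pinned graphs.

\begin{definition}
A \emph{link system} consists of a set $U$ and a family of nonempty subsets of $U$, called \emph{links}, each having a color in $[4]$. An order of $U$ is \emph{aligned} if any two distinct links $e,e'$ of the same color satisfy $\max e\preceq\min e'$ or $\max e'\preceq\min e$.
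\end{definition}

Let $\ell\geq2$ and let $\mathcal L$ be a link system that uses all four colors. The graph $Q_\ell(\mathcal L)$ contains $16\ell^2$ disjoint copies of the element--link incidence graph of $\mathcal L$. We give all elements the \emph{level} $0$, and we give the links of colors $1,2,3,4$ the levels $-3,-1,1,3$, respectively. For each even $j$ with $0<|j|\leq2\ell+2$, we add one \emph{hub} of level $j$. Each link is joined to all hubs whose level differs from its own by at most $2\ell-1$. This range contains $2\ell$ even levels, one of which is $0$. So each link is adjacent to exactly $k:=2\ell-1$ hubs.

\begin{lemma}\label{lem:links}
The graph $Q_\ell(\mathcal L)$ has an $\ell$-page queue layout if and only if $\mathcal L$ has an aligned order.
\end{lemma}
\begin{proof}
An aligned order also orders the links of each color from left to right. Sort the vertices by level, within a level by copy, and within a copy by these orders. Put an edge on page $i$ if the levels of its endpoints differ by $2i-1$. Two edges on one page can nest only if they join the same two levels. In that case they share a hub, or they join elements to links of one color, which are ordered consistently. So they do not nest.

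Conversely, fix an $\ell$-page queue layout. It contains no \emph{reversed matching}, by which we mean $k+2=2\ell+1$ disjoint edges $x_iy_i$ with $x_1\prec\dots\prec x_{k+2}$ and $y_1\succ\dots\succ y_{k+2}$. Indeed, the edges with $x_i\prec y_i$ would nest pairwise, and so would the others.

Fix a color. Let $X$ be the set of all links of this color in all copies, and let $S$ be the set of their $k$ hubs. Discard the at most $2k$ copies that contain one of the first $k$ or the last $k$ vertices of $X$. An \emph{inversion} is a pair of edges $ux,u'x'$ in the remaining copies, not necessarily in the same one, with $x,x'\in X$, $x\prec x'$ and $u'\prec u$.

Given an inversion, we can match the hubs of $S$ right of $u$ to vertices of $X$ left of $x$, and the hubs of $S$ left of $u'$ to vertices of $X$ right of $x'$. As this cannot be completed to a reversed matching, there are more hubs of $S$ between $u'$ and $u$ than vertices of $X$ between $x$ and $x'$. In particular, some hub of $S$ lies between $u'$ and $u$, and fewer than $k$ vertices of $X$ lie between $x$ and $x'$.

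Suppose that more than $k^2$ remaining copies each contain an inversion. Then $k+1$ of them contain inversions $u_ix_i,u_i'x_i'$ with $u'_i\prec s\prec u_i$ for a common hub $s$. Index them so that $x_1\prec\dots\prec x_{k+1}$. Now $u_1x_1$ and $u'_{k+1}x'_{k+1}$ form an inversion with the $k$ vertices $x_2,\dots,x_{k+1}$ between $x_1$ and $x'_{k+1}$, a contradiction.

Over all four colors, at most $4(k^2+2k)<16\ell^2$ copies are discarded or contain an inversion. In any other copy, the order of the elements is aligned.
\end{proof}

We now encode bin packing. The links of colors $1,2,3$ are the edges of a properly edge-colored linear forest with vertex set $U$. One of its paths is the \emph{ruler}, with ends $t$ and $t'$. It consists of $m$ \emph{segments}, each having $D+2q$ edges colored $2,1,\dots,2,1$. Consecutive segments are joined by an edge of color $3$, called a \emph{wall}. An item of size $d$ is a path whose colors are $d/2$ repetitions of $1,3,2,3$, followed by a final $1$. Its $d$ edges of color $3$ are its \emph{steps}. The links of color $4$ are $\{t\}$, $U$ and $\{t'\}$.

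Call this system $\mathcal L$. Deleting the link $U$ turns its incidence graph into a linear forest. Hence $Q_\ell(\mathcal L)$ has pathwidth at most $2\ell+4$ and becomes a linear forest after deleting $16\ell^2+2\ell+2$ vertices. Together with Lemma~\ref{lem:links}, the next lemma proves Theorem~\ref{thm:lf}(b).

\begin{lemma}
The system $\mathcal L$ has an aligned order if and only if the bin packing instance has a solution.
\end{lemma}
\begin{proof}
An order is aligned precisely if $t$ and $t'$ are its two extreme elements and edges of equal color span disjoint intervals.

Given a solution, lay out the ruler in its natural order. Starting at the beginning of segment $j$, reserve $d+2$ consecutive edges for each item of size $d$ in bin $j$. Place the $d+1$ edges of the item that have color $1$ or $2$, in order, inside the first $d+1$ reserved edges. Each of them lies inside a ruler edge of the opposite color. Each step covers only one vertex, which is an inner vertex of the segment. So the order is aligned.

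Conversely, fix an aligned order. Every item vertex is covered by a ruler edge. The two endpoints of a step or a wall are together incident to all three colors, so no edge covers both of them. In particular, every step covers a ruler vertex, and different steps cover disjoint sets.

An inner vertex $x$ of an item is incident to color $3$ and one other color. All edges covering $x$ have the remaining color. Thus $x$ is covered by exactly one ruler edge, and this edge is not a wall. The ruler vertices left of $x$ hence form a subpath starting at the leftmost vertex.

Let $x$ and $y$ be the leftmost and rightmost inner vertices of an item. By the above, the ruler vertices between $x$ and $y$ form a subpath of the ruler. This subpath contains no wall. Otherwise, since walls cover no inner item vertex, some edge of the $x$--$y$ subpath of the item would cover both endpoints of that wall. So all ruler vertices covered by the steps of one item belong to one segment. We obtain an assignment with loads at most $D+2q+1$, which is a solution by~\eqref{eq:slack}.
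\end{proof}

\subsection{Proof of Corollary~\ref{cor:dichotomy}}
Suppose first that $\kappa$ is unbounded on paths. Given $c$, we can compute an $N$ such that the $N$-vertex path has $\kappa>c$. A graph with $\kappa\leq c$ does not contain this path, and so a depth-first search forest shows that its treedepth is less than $N$. Treedepth is therefore bounded by a computable function of $\kappa$, and both numbers are fixed-parameter tractable w.r.t.\ treedepth~\cite{DGGGW26}.

Now suppose that $\kappa\leq c$ on all paths. Paths have unbounded treedepth, so treedepth is not bounded by a function of $\kappa$. By monotonicity, $\kappa\leq c$ on all linear forests. The hard instances of Theorem~\ref{thm:lf} for $\ell=3$ hence satisfy $\kappa\leq c+c_3$, where $c_3$ is the constant from that theorem. \qed

\section{A Single-Exponential Algorithm and an Elementary Kernel}\label{sec:alg}
For part (a) of Theorem~\ref{thm:alg}, we enumerate unlabeled layouts in place of vertex orders. This rests on the well-known fact that a page can be encoded with $\bigoh(n)$ bits; see Jacobson~\cite{Jac89} for stacks.

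\begin{proof}[Proof of Theorem~\ref{thm:alg}(a)]
Consider a stack or queue page on the ordered vertex set $[n]$. It has at most $2n$ edges~\cite{CLR87,HR92}. It is determined by the numbers of edges that start and that end at each vertex: in a sweep from left to right, the edges that end must be the newest open ones for a stack, and the oldest for a queue. There are thus at most $\binom{3n}{n}^2\leq64^n$ possible pages, and we can list all $\ell$-page layouts on $[n]$ in time $2^{\bigoh(\ell n)}$. For each of them, we look for an isomorphism from its underlying graph to $G$, which takes time $2^{n^{1/2+o(1)}}$~\cite{BL83}.
\end{proof}

For part (b) we follow the pruning scheme of~\cite{DFGS25}. There, the number of colors in the Ramsey argument depends on the size of the unpruned part of the graph, and iterating this dependence produces the tower. We remove it by first applying the pigeonhole principle to each class of components separately.

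\begin{proof}[Proof of Theorem~\ref{thm:alg}(b)]
A set $S$ witnessing vertex integrity $p$ can be found in time $\bigoh(p^{p+1}n)$~\cite{DDH16}. Placing the components of $G-S$ side by side, we obtain a $p$-page layout with one page for the star at each vertex of $S$ and one for the stars at the $i$-th vertices of the components, for each $i$. So we may assume $\ell\leq p$.

Two components of $G-S$ are in the same \emph{class} if some isomorphism between them preserves neighborhoods in $S$. There are at most $T:=p2^{2p^2}$ classes. We fix such isomorphisms to a representative of each class, so that we can speak of corresponding vertices and edges. Let $\gamma:=(2pT)!$ and $R:=3\cdot\gamma!$. Every coloring of the edges of $K_R$ with $\gamma$ colors has a monochromatic triangle~\cite{GRS90}. Set $h(x):=R\cdot p^{p^2}(x+1)^p$.

Start with $X:=S$. While some class outside $X$ has fewer than $h(|X|)$ members, add all its vertices to $X$. The kernel $G'$ is induced by the final set $X$ and $h(|X|)$ members of each remaining class. Each of the at most $T$ rounds multiplies $\log(|X|+1)$ by at most $p$ and adds $\bigoh(\log R)$ to it. Both $p^T$ and $\log R$ are $2^{2^{\bigoh(p^2)}}$, so $G'$ has the claimed size.

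A layout of $G$ restricts to one of $G'$. Conversely, take a layout of $G'$, and assume that some class remains, as otherwise $G'=G$. In each remaining class, choose $R$ members whose corresponding vertices lie in the same gaps of $X$ and whose corresponding edges, including those to $S$, are on the same pages. This is possible by the definition of $h$. Distribute the chosen members into disjoint \emph{groups} $L_1,\dots,L_R$, each with one member of every remaining class. Color each pair $i<j$ by the order induced on $L_i\cup L_j$, read as an order of two labeled copies of a group. This uses at most $\gamma$ colors, so there is a monochromatic triple, say $L_1,L_2,L_3$.

The graph formed by $X$ and $n$ groups contains $G$. Order and page $G[X]$ as before, and assign pages to the edges of each group as for $L_1$. Compare a vertex of a group with vertices of $X$ and of its own group as for $L_1$. For $i<j$, compare vertices of the $i$-th and $j$-th groups as for $L_1$ and $L_2$. On $X$ together with any three groups, this is a copy of the given layout on $X\cup L_1\cup L_2\cup L_3$. Any three vertices, and any two edges, lie in such a subgraph. Hence the comparisons are transitive and define a valid layout. Finally, we solve $G'$ using part (a), which gives the claimed running time.
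\end{proof}

\section{Concluding Remarks}
Theorems~\ref{thm:tw} and~\ref{thm:lf}, together with~\cite{BE18,Bekos26}, settle the complexity on graphs of bounded treewidth for every fixed number of pages. One or two stacks are tractable, and all other cases are \NP-hard. Corollary~\ref{cor:dichotomy} shows that, unless $\textsf{P}=\NP$, the sequence of algorithms for vertex cover number, vertex integrity and treedepth cannot be continued to any more general regular parameter.

Some finer questions remain open. Graphs of pathwidth $k$ have stack number at most $k$~\cite{TY02}, so the stack number is computable in polynomial time at pathwidth three. It is \NP-hard at pathwidth five by Theorem~\ref{thm:lf}, and we do not know its complexity at pathwidth four. Our reductions also do not cover graphs of bounded degree, edge-maximal graphs of treewidth three, or a single queue at constant distance from linear forests.

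\end{document}
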